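\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\co}{\colon\thinspace}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Bing cells and triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Krushkal's theorem that a link whose components bound disjoint Bing cells in the $4$-ball is homotopically trivial. The cells determine a directed graph, the fundamental group of their complement is represented by triangular matrices indexed by its vertices, and the theorem is read off from one matrix entry. The links defining the cells are assumed to have the property used in the original proof. This is slightly more than the original definition provides, and an example shows that without it the statement is false. Iterated Bing doubles have the required property.
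\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

It is classical that a link in $S^3$ is homotopically trivial exactly when its components bound disjoint immersed disks in $D^4$ \cite{Milnor1, Giffen, Goldsmith}. In \cite{K} Krushkal replaced the disks by much more general objects, {\em Bing cells}. These are built from a $2$-handle by repeatedly puncturing the core and attaching new $2$-handles along an essential link, such as the Bing double, in the boundary of the puncture. The attaching curve of a Bing cell need not even be null-homologous in it. This paper gives a short proof of the main result of \cite{K}, which underlies applications to the A-B slice problem \cite{K2} and to topological arbiters \cite{FK}.

\begin{theorem} \label{main} \sl
Let $L$ be a link in $S^3$ whose components bound disjoint Bing cells in $D^4$. Then $L$ is homotopically trivial.
\end{theorem}

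The cells may have any height, any branching, and all the plumbings permitted in \cite{K}. However, one hypothesis has to be corrected. The definition in \cite{K} asks that, for each link $J\subset S^1\times D^2$ used in a cell, the proper sublinks of $J$ remain homotopically trivial when {\em two} parallel meridians of the solid torus are added. We ask this for {\em any number} of meridians (definition \ref{admissible}). This is precisely the property on which the argument of \cite{K} relies, as explained in the remark after lemma \ref{Magnus}. It makes no difference for links with at most two components, or for iterated Bing doubles, which are the links used in \cite{K2, FK}. In general a correction cannot be avoided:

\begin{proposition} \label{example} \sl
If only two meridians are required in definition \ref{admissible}, then the components of the Hopf link bound disjoint Bing cells in $D^4$.
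\end{proposition}

\subsection{Outline of the construction}
Consider the cell made of a thickened pair of pants $P$ and four $2$-handles, with $h_1,h_2$ attached to the Bing double of one cuff and $h_3,h_4$ to the Bing double of another. In $D^4$ one requires only that $h_1\cap h_2=h_3\cap h_4=\emptyset$. Suppose the Hopf link bounds two disjoint cells of this kind, and draw one edge for each surface:
\[
\xymatrix@R=14pt@C=34pt{
 & a \ar[dr]^{h_2} & & a' \ar[dr]^{h'_2} & \\
0 \ar[ur]^{h_1} \ar[rr]^{P} \ar[dr]_{h_3} & & 1 \ar[ur]^{h'_1} \ar[rr]^{P'} \ar[dr]_{h'_3} & & 2 \\
 & b \ar[ur]_{h_4} & & b' \ar[ur]_{h'_4} & }
\]
Send the meridian of the surface with edge $u\to v$ to the elementary matrix $1+e_{uv}$, in the group of unipotent matrices whose entries follow directed paths. Surfaces that may intersect never lie on a common directed path, so all conjugates of their matrices commute, as the double points demand. The meridian of $P$ is a commutator in two ways, and accordingly
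\[ [1+e_{0a},1+e_{a1}]=1+e_{01}=[1+e_{0b},1+e_{b1}]. \]
A computation of second homology shows that there is nothing else to check, so the assignment is a representation of the fundamental group of the complement. But the meridians of the Hopf link commute, while $1+e_{01}$ and $1+e_{12}$ do not. The general proof follows the same lines.

\subsection{Earlier work}
The argument of \cite{K}, also discussed in \cite{FK}, appears to be the only one in the literature. It presents the nilpotent quotients of the group of the complement, introduces a generalized Milnor group and a ring receiving its Magnus expansion, passes through a sequence of subquotients of this ring, and defines a functional $\Phi$ whose invariance is checked by induction on the height. Here all of this is replaced by one explicit representation, and a matrix entry plays the role of $\Phi$.

Two ingredients are adapted from \cite{K} and are proved below: the form of the Magnus expansion in a solid torus, and the generators of the second homology of the complement. The use of $H_2$ to control nilpotent quotients goes back to Stallings \cite{Stallings}. Unipotent matrices were related to Massey products by Dwyer \cite{Dwyer}, and to Milnor's invariants by Murasugi \cite{Murasugi}; see also \cite{KN}. That composition of links corresponds to multiplication is the idea in Krushkal and Teichner's proof \cite{KT} of the link composition lemma of Freedman and Lin \cite{FL}. Encoding products and sums by paths in series and in parallel is a standard device in algebraic complexity \cite{Valiant}.

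\subsection{Outline of the paper}
Section \ref{background} states the two classical results that are used, and section \ref{cells} defines Bing cells. The homology of their complement is described in section \ref{complement}, and the representation is constructed in section \ref{representation}. Theorem \ref{main} is deduced in section \ref{proof}. Section \ref{example section}, which is not needed for the theorem, proves proposition \ref{example}.

\section{Milnor's criterion and central extensions} \label{background}

\subsection{Links in $\mathbf{S^3}$}
Let $\pi=\pi^1\supset\pi^2\supset\cdots$ denote the lower central series of a group $\pi$. Any elements generating $\pi/\pi^2$ also generate $\pi/\pi^q$. The {\em Magnus expansion} $M(w)$ of a word $w$ in letters $m_i$ is the power series in non-commuting variables obtained by substituting $m_i=1+x_i$. A link is {\em homotopically trivial} if it can be deformed to the unlink with distinct components staying disjoint, and {\em essential} otherwise.

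\begin{theorem} \label{Milnor} {\rm \cite{Milnor1, Milnor2}} \sl
Let $K$ be a homotopically trivial link with group $\pi$ and based meridians $m_1,\ldots,m_n$, and let $q>n$. Let $c$ be a knot in $S^3\sm K$, represented in $\pi/\pi^q$ by a word $w$ in the $m_i$. Then $K\cup c$ is homotopically trivial if and only if every monomial occurring in $M(w)-1$ has a repeated variable.
\end{theorem}

\subsection{Lifting representations} \label{lifting}
Let $Z\to\widetilde G\to G$ be a central extension, where $Z$ is a rational vector space, and let $(X,B)$ be a pair of connected CW complexes. Suppose we are given $\rho\co\pi_1X\to G$ and a lift $\sigma\co \pi_1B\to\widetilde G$ of its restriction to $B$. Obstruction theory for the principal fibration $K(\widetilde G,1)\to K(G,1)$ \cite[Section 4.3]{Hatcher} gives a class
\[ o\in H^2(X,B;Z)={\rm Hom}(H_2(X,B),Z), \]
natural for maps of pairs, which vanishes if and only if $\rho$ has a lift to $\widetilde G$ restricting to $\sigma$. Its image in ${\rm Hom}(H_2(X),Z)$ is the obstruction to lifting $\rho$ with no condition on $B$.

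\section{Bing cells} \label{cells}

Let $T=S^1\times D^2$ be the standard solid torus in $S^3$, with meridian $\wedge$ and longitude $\alpha$ on $\partial T$.

\begin{definition} \label{admissible}
A link $J=(j_1,\ldots,j_k)$ in $T$ is {\em admissible} if

(i) $J$ is homotopically trivial in $S^3$, and $J\cup\wedge$ is essential;

(ii) for every $r$, any proper sublink of $J$ together with $r$ parallel copies of $\wedge$ is homotopically trivial.
\end{definition}

In \cite{K} the link $J\cup\wedge$ is essential and almost trivial, which gives (i), and (ii) is imposed for $r\leq 2$. If $k\leq 2$ the case $r=1$ implies the others, since a knot with winding number zero is null-homotopic in $T$. Iterated Bing doubles of the core are admissible: (i) is classical \cite{Milnor1, Cochran}, and their proper sublinks are unlinks contained in balls in $T$.

Let $E$ be the exterior of $J$ in $T$, based at $\alpha\cap\wedge$. Any based meridians $m_1,\ldots,m_k$ of $J$, together with $\alpha$, form a basis of $H_1(E)$. Fix $q>k$ and a word $W$ in these loops representing $\wedge$ modulo $\pi_1(E)^q$. Expand it using $m_i=1+x_i$ and $\alpha=1+y$.

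\begin{lemma} \label{Magnus} \sl
Suppose $J$ is admissible.

{\rm (a)} If a monomial of degree less than $q$ occurs in $M(W)-1$ and repeats no $x_i$, then it contains every $x_i$.

{\rm (b)} After renumbering the components, the coefficient $\mu$ of $x_1\cdots x_k$ in $M(W)$ is non-zero.
\end{lemma}

{\em Proof.} Let $\xi$ be a monomial of degree $d$, $0<d<q$, which repeats no $x_i$ and omits at least one, and let $y$ occur in it $r$ times. Let $K$ consist of the $j_i$ whose variables occur in $\xi$, and of $r$ copies of $\wedge$ pushed out of $T$. Then $K$ has $d$ components, and $K\cup\wedge$ is homotopically trivial by (ii). In $S^3\sm K$ the loop $\alpha$ is a product of meridians of the $r$ copies. So an expansion of $\wedge$ is obtained from $M(W)$ by setting the omitted $x_i$ to zero and substituting
\[ y=(1+y_1)\cdots(1+y_r)-1. \]
Replace the occurrences of $y$ in $\xi$ by $y_r,\ldots,y_1$, in this order. The non-linear terms of the substitution have increasing indices, so the coefficient of the new monomial in this expansion equals that of $\xi$ in $M(W)$. It is zero by theorem \ref{Milnor}, proving (a).

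By (i) and theorem \ref{Milnor}, applied with $K=J$ and $\alpha=1$, the series $M(W)-1$ contains a monomial in distinct variables $x_i$. By (a) it involves all of them. \qed

\smallskip

{\bf Remark.} Conversely, (a) for all $q$ implies (ii), by the same substitution and induction on $r$. In \cite[Section 3]{K} property (a) is obtained only for monomials in which $y$ is not repeated. It is needed without this restriction in \cite[Sections 5, 7]{K}, where $y$ is replaced by a series in other variables and its powers survive.

\begin{definition} \label{model}
A {\em model Bing cell} is defined recursively. Take a compact connected planar surface $S$ with boundary $\gamma\cup\alpha_1\cup\ldots\cup\alpha_p$, $p\geq0$. Choose an admissible link in each solid torus $\alpha_i\times D^2\subset\partial(S\times D^2)$, and attach a previously constructed cell to each component of each link. The result has {\em attaching region} $\gamma\times D^2$. The recursion starts with $p=0$, the $2$-handle.
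\end{definition}

The framings will play no role. All the planar surfaces in a cell, including the cores of its $2$-handles, are called {\em stages}, and the $\alpha_i$ are the {\em inner} boundary curves of $S$. Whenever a link $J$ lies on a stage $S$, we write $S_1,\ldots,S_k$ for the stages attached to $j_1,\ldots,j_k$.

\begin{definition} \label{cell}
Two stages in a collection of model cells $C_1,\ldots,C_n$ are {\em separated} if they lie in different $C_i$, or in subcells attached to different components of the same link. A link $L$ {\em bounds disjoint Bing cells} if such a collection, after finitely many self-plumbings of stages and plumbings of non-separated stages, embeds in $D^4$ so that it meets $S^3$ in the attaching regions, and these form a tubular neighborhood of $L$.
\end{definition}

In the terminology of \cite{K}, two stages of one cell are separated when their first common ancestor in the associated tree is marked.

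\section{The complement of Bing cells in $4$-space} \label{complement}

Suppose $L$ bounds disjoint Bing cells $C_1,\ldots,C_n$, and let $X$ be the closure of their complement in $D^4$. From each stage $S$ remove thin open collars of its inner boundary curves and the open disks used for plumbing, and call the result $S^\circ$. The cells are then the union of three kinds of pieces:

$\bullet$ the products $S^\circ\times D^2$, which meet $X$ in $S^\circ\times\partial D^2$;

$\bullet$ a $4$-ball for each plumbing, which meets $X$ in a {\em Clifford torus} whose two factors are fibers $\partial D^2$ over the two plumbed sheets;

$\bullet$ a thickened collar $U_J=T\times[0,1]\cong S^1\times D^3$ for each link $J\subset T\times1$, which meets $X$ in a copy $E_J$ of the exterior of $J$ in $T$.

We next choose meridians coherently. In each $S^\circ$ take a tree $\tau_S$ having one point on each boundary circle that comes from $\partial S$. The sets $\tau_S\times\partial D^2$ meet $E_J$ in $\wedge$ and in one meridian of each $j_i$. Join $\wedge$ to these meridians by arcs in $E_J$. Likewise join a point of $S^3$ to the meridians of $L$ by arcs in the exterior of $L$. Choose the arcs so that, with the sets $\tau_S\times 1$, they form a tree; this tree serves as the basepoint. Let $B\subset X$ be the union of the arcs and the sets $\tau_S\times\partial D^2$, and put $B_J=B\cap E_J$. Then $\pi_1B$ is free on meridians $m_S$, one for each stage, and $\pi_1B_J$ is free on
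\[ \wedge=m_S,\quad m_1=m_{S_1},\ \ldots,\ m_k=m_{S_k}. \]

\begin{lemma} \label{homology} \sl
{\rm (a)} The span of the Clifford tori in $H_2(X)$ contains the torus $c\times\partial D^2$ for every closed curve $c$ in any $S^\circ$. It also contains the image of every $H_2(E_J)$.

{\rm (b)} $H_2(X,B)$ is generated by the Clifford tori and the images of the groups $H_2(E_J,B_J)$.
\end{lemma}

{\em Proof.} (a) Since $S$ is planar, $H_1(S^\circ)$ is generated by the boundaries of the plumbing disks and the inner boundary curves. Over the former lie Clifford tori. Over an inner boundary curve lies a boundary torus of some $E_J$. It is homologous to the sum of the other boundary tori of $E_J$, which lie over curves in the higher stages $S_i^\circ$. The first claim follows by induction from the top stages down. The second follows because $H_2(E_J)$ is generated by the boundary tori.

(b) Put $X'=X\cup\bigcup_S\tau_S\times D^2$ and $Y=X\cup\bigcup_S S^\circ\times D^2$. Adding the sets $\tau_S\times D^2$ makes $B$ contractible, so $H_2(X,B)\cong H_2(X')$. Consider the exact sequence
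\[ H_3(Y,X')\longrightarrow H_2(X')\longrightarrow H_2(Y). \]
By excision and the K\"unneth formula the first group is $\bigoplus_S H_1(S^\circ,\tau_S)=\bigoplus_SH_1(S^\circ)$, and its image is spanned by the tori in (a). It remains to show that the groups $H_2(E_J,B_J)$ generate $H_2(Y)$.

One recovers $D^4$ from $Y$ by adding the plumbing balls and the $U_J$. Since $H_2(D^4)=0$, the group $H_2(Y)$ is generated by the groups $H_2(\partial U_J)\cong\mathbb Z$. A meridian disk of $T$, punctured by $J$, shows that $\wedge$ is homologous in $E_J$ to a combination of the $m_i$. Such a homology is a class in $H_2(E_J,B_J)$. Capped off with fiber disks, it becomes a cycle in $\partial U_J\cong S^1\times S^2$ which meets the core of $T\times 0$ once, and hence generates $H_2(\partial U_J)$. \qed

\section{A representation by triangular matrices} \label{representation}

Fix $q$ greater than the total number of stages. For each link $J$, using the meridians just chosen, fix a word $W$, a numbering of the components, and $\mu_J\neq0$ as in lemma \ref{Magnus}.

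\subsection{The associated graph}
We draw a graph with one edge for each stage, all edges running from left to right. Start with a path $0\to1\to\cdots\to n$ whose edges are the bottom stages of $C_1,\ldots,C_n$. If $S$ has been drawn as an edge $u\to v$, then for each link on $S$ add a path from $u$ to $v$ with new interior vertices and with edges $S_1,\ldots,S_k$, in this order.

{\em Distinct edges of a directed path are separated stages.} This holds for the initial path, and it persists when a path $S_1,\ldots,S_k$ is added. Indeed, a directed path that uses new edges uses a consecutive run of them, and replacing the run by $S$ gives a directed path in the previous graph. The $S_i$ are separated from each other and from every stage that is separated from $S$.

Write $u\leq v$ if there is a directed path, possibly constant, from $u$ to $v$. Let $A$ be the algebra of rational matrices spanned by the matrix units $e_{uv}$ with $u\leq v$, and let $N$ be the ideal spanned by those with $u<v$. Then $N^q=0$. If $S$ is an edge $u\to v$, put $e_S=e_{uv}$. A product $e_SAe_{S'}$ is non-zero only if some directed path runs over $S$ and later over $S'$. Therefore
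\begin{equation} \label{parallel}
e_SAe_{S'}=0\quad\text{if $S=S'$, or if $S$ and $S'$ are not separated.}
\end{equation}
For a link on $S$ we also have
\begin{equation} \label{series}
e_{S_1}\cdots e_{S_k}=e_S,\qquad e_{S_i}Ne_{S_{i+1}}=0,\qquad e_{S_i}Ae_{S_j}=0\ \text{ for }j\leq i.
\end{equation}

Choose non-zero rational numbers $t_S$, equal to $1$ on the bottom stages, such that
\[ t_S=\mu_J\,t_{S_1}\cdots t_{S_k}\quad\text{for each link $J$ on $S$.} \]
For instance, working upwards, take $t_{S_1}=t_S/\mu_J$ and $t_{S_i}=1$ for $i>1$. Set $g_S=1+t_Se_S$. We regard $g_S$ as an element of each of the groups $G_d=1+N/N^d$, $1\leq d\leq q$. The $q$-th term of the lower central series of $G_d$ is trivial.

\begin{lemma} \label{torus} \sl
Let $J$ be a link on $S$, and let $\rho\co\pi_1E_J\to G_d$ be a homomorphism with $\rho(m_i)=g_{S_i}$ for all $i$. Then $\rho(\wedge)=g_S$.
\end{lemma}

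{\em Proof.} In $A/N^d$, the element $\rho(\wedge)$ is the value of $M(W)$ at $x_i=t_{S_i}e_{S_i}$ and $y=\rho(\alpha)-1\in N/N^d$. Monomials of degree at least $q$ vanish, and by (\ref{series}) so do those repeating some $x_i$. By lemma \ref{Magnus} the other non-constant monomials contain every $x_i$, and by (\ref{series}) only those of the form $y^ax_1\cdots x_ky^b$ survive. Thus, with $t=t_{S_1}\cdots t_{S_k}$,
\[ z:=\rho(\wedge)-1=t\sum_{a,b\geq0}c_{ab}\,y^ae_Sy^b,\qquad c_{00}=\mu_J. \]
The loops $\alpha$ and $\wedge$ lie on a torus, so $yz=zy$. If $S$ is the edge $u\to v$, then $e_{uu}Ne_S=0$, and hence
\[ 0=e_{uu}\,yz=e_{uu}\,zy=t\,e_S\,y\sum_bc_{0b}\,y^b. \]
The last sum is invertible, since $c_{00}\neq0$ and $y$ is nilpotent. So $e_Sy=0$. Multiplying by $e_{vv}$ on the right gives $ye_S=0$ in the same way. Therefore $z=t\mu_Je_S=t_Se_S$. \qed

\begin{proposition} \label{existence} \sl
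There is a homomorphism $\rho\co\pi_1X\to G_q=1+N$ with $\rho(m_S)=g_S$ for every stage $S$.
\end{proposition}

{\em Proof.} We construct such a homomorphism to $G_d$ by induction on $d$, starting with the trivial group $G_1$. Suppose $\rho\co\pi_1X\to G_d$ is given. The extension $G_{d+1}\to G_d$ is central, with kernel $Z=N^d/N^{d+1}$. Lift $\rho$ over $B$ by $\sigma(m_S)=g_S$, and let $o\co H_2(X,B)\to Z$ be the obstruction from \ref{lifting}. We check that $o$ vanishes on the generators in lemma \ref{homology}(b).

Consider the Clifford torus of a plumbing of $S$ with $S'$, where possibly $S=S'$. Its two factors are sent by $\rho$ to conjugates of $g_S$ and $g_{S'}$. These lift to elements of $G_{d+1}$ lying in $1+Ae_SA$ and $1+Ae_{S'}A$, and the lifts commute by (\ref{parallel}). So $\rho$ lifts over the torus, and $o$ vanishes on it.

By lemma \ref{homology}(a) it follows that $o$ vanishes on $H_2(E_J)$, so $\rho$ lifts over $E_J$. The $m_i$ are part of a basis of $H_1(E_J)$. Multiplying the lift by a homomorphism to $Z$, we may therefore assume that it sends each $m_i$ to $g_{S_i}$. By lemma \ref{torus} it then sends $\wedge$ to $g_S$, so it agrees with $\sigma$ on $B_J$. Hence $o$ vanishes on $H_2(E_J,B_J)$. \qed

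\section{Proof of theorem \ref{main}} \label{proof}

Suppose that $L=(l_1,\ldots,l_n)$ bounds disjoint Bing cells and is essential. Discarding components and their cells, we may assume that all proper sublinks are homotopically trivial. Note that $n\geq2$. Let $\pi$ be the group of $L$, with the meridians $m_1,\ldots,m_n$ determined by $B$. Let $\lambda$ be a longitude of $l_n$ commuting with $m_n$, and represent it in $\pi/\pi^q$ by a word $w$ in the meridians. By theorem \ref{Milnor}, $M(w)-1$ contains a monomial in distinct variables from $x_1,\ldots,x_{n-1}$. The same theorem, applied to proper sublinks, shows that all of these variables occur in it. Renumber $l_1,\ldots,l_{n-1}$ so that the coefficient $\mu$ of $x_1\cdots x_{n-1}$ is non-zero.

Now apply proposition \ref{existence} with this numbering, and restrict $\rho$ to $\pi$. Then $\rho(m_i)=1+e_{i-1,i}$, so the $(0,n-1)$ entry of $\rho(\lambda)$ is $\mu$. Since $\lambda$ commutes with $m_n$,
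\[ \rho(\lambda)\,e_{n-1,n}=e_{n-1,n}\,\rho(\lambda). \]
The $(0,n)$ entry of the left side is $\mu$, and that of the right side is $0$. This contradiction proves the theorem. \qed

\smallskip

{\bf Remark.} The ambient manifold entered only through lemma \ref{homology}(b), which is needed only with rational coefficients. So $D^4$ may be replaced by any compact connected $4$-manifold $V$ with $\partial V=S^3$ and $H_2(V;\mathbb Q)=0$.

\section{An example: proof of proposition \ref{example}} \label{example section}

Let $j_2,j_3,j_4$ be an unlink in a small ball in $T$. Let $\delta,c_3,c_4$ be parallel copies of $\wedge$ pushed out of $T$, oriented to have linking number $1$ with $\alpha$. These six curves bound disjoint disks. For $i=3,4$ form an oriented band sum $j_i'$ of $j_i$ and $c_i$, using disjoint bands that meet the disks only at their ends. Then $K=(\delta,j_2,j_3',j_4')$ is an unlink. Take $\alpha$ and based meridians $m_2,m_3,m_4$ in $T$ to be disjoint from the bands. Write $\langle a,b,c\rangle=[a,[b,[c,m_2]]]$, and let $j_1$ be a knot in the complement in $T$ of $j_2,j_3,j_4$ and the bands, representing
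\[ w=\langle\alpha,\alpha,\alpha\rangle\cdot\prod\langle a,b,c\rangle^{-1}. \]
The product is over the six orderings $(a,b,c)$ of $\alpha,m_3,m_4$. Up to terms of degree at least five,
\begin{equation} \label{w}
M(w)-1=[y,[y,[y,x_2]]]-\sum[a,[b,[c,x_2]]],
\end{equation}
where the brackets are now ring commutators and the sum is over the orderings of $y,x_3,x_4$.

{\em The link $J=(j_1,\ldots,j_4)$ satisfies {\rm (i)}, and {\rm (ii)} for $r\leq2$.} The curves $j_2,j_3,j_4$ and the copies of $\wedge$ form an unlink. This settles the sublinks without $j_1$, and for the others we use theorem \ref{Milnor} with $c=j_1$. Setting $\alpha=1$ kills $w$, so $J$ is homotopically trivial. The monomial $yx_3x_4x_2$ has coefficient $-1$ in (\ref{w}), so $J\cup\wedge$ is essential. Deleting $j_2$ kills $w$. Deleting $j_3$ or $j_4$ leaves $\langle\alpha,\alpha,\alpha\rangle$. With two copies of $\wedge$, this is a commutator of length four in words involving only three meridians, so every non-constant monomial of its expansion repeats a variable.

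{\em The link $K\cup j_1$ is homotopically trivial.} In $S^3\sm K$ the loop $\alpha$ is homologous to the sum of the meridians of $\delta$, $j_3'$ and $j_4'$. The degree four part of the expansion of $j_1$ is therefore obtained from (\ref{w}) by substituting $y=x_\delta+x_3+x_4$. Modulo monomials with a repeated variable, each of the two terms in (\ref{w}) becomes the sum of $[a,[b,[c,x_2]]]$ over the orderings of $x_\delta,x_3,x_4$, so they cancel. Monomials of higher degree repeat one of the four variables. Theorem \ref{Milnor} gives the claim.

Now take a collar $S^3\times[0,3]$ of $\partial D^4=S^3\times0$, and use $T\times[0,2]$ as a thickened annular stage carrying the link $J\times2$. Form the union of the following surfaces:

$\bullet$ the annuli $\delta\times[0,3]$, $J\times[2,3]$ and $(c_3\cup c_4)\times[1,3]$;

$\bullet$ the disks bounded by $c_3,c_4$ in $S^3\times1$, and the two bands in $S^3\times3$;

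$\bullet$ disjoint immersed disks bounded by $(K\cup j_1)\times3$ in the ball inside the collar.

After smoothing, these are five disjoint immersed disks, bounded by $\delta\times0$ and the components of $J\times2$. Add local kinks so that the signed number of double points of each disk is zero; the disks are then zero-framed. Their interiors miss $T\times[0,2]$, except that the disks for $j_3$ and $j_4$ each cross it in one meridian disk. These crossings are plumbings of a handle with the stage below it, which are permitted both here and in \cite{K}. Thus the core of $T$ bounds a cell of height one in the sense of \cite{K}, disjoint from a self-plumbed $2$-handle bounded by $\delta$. These two curves form the Hopf link. \qed

\smallskip

In particular, the question in \cite[Section 4]{K} of whether almost triviality of $J\cup\wedge$ would suffice in place of (ii) has a negative answer.

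\end{document}
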